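\documentclass[11pt,a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm,footskip=10mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of internality]{A short proof of internality for relative commutants with spectral gap}
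\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Alekseev, Liu and
Thom that a unitary tuple with spectral gap in a tracial matrix
ultraproduct has internal relative commutant. The proof shows that every
almost idempotent Markov operator on a matrix algebra is close to a
conditional expectation, with a polynomial bound independent of the
dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The embedding problem of Connes~\cite{Connes} asked whether all tracial
von Neumann algebras can be approximated by matrices. Its negative
solution by Ji, Natarajan, Vidick, Wright and Yuen~\cite{MIPRE} did not
decide the case of groups. There the question is whether every countable
group is \emph{hyperlinear}, that is, embeds into the unitary group of a
tracial ultraproduct
\[
 \M=\prod_\omega(M_{d_n},\tau).
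\]

The analogous question for permutations was settled first. Kun's expander
decomposition~\cite{Kun} and the work of Kun and Thom~\cite{KunThom} led
to OpenAI's non-sofic group~\cite{OpenAI}. Alekseev and Thom~\cite{AT}
then described the centralizers of sofic approximations of Kazhdan groups.
They asked whether the relative commutant of a Kazhdan group in $\M$ is
always \emph{internal}, meaning that it is the ultraproduct $[A_n]_\omega$
of unital $*$-subalgebras $A_n\subset M_{d_n}$. Thom~\cite{Thom} showed
that a positive answer produces a non-hyperlinear group. Alekseev, Liu and
Thom~\cite{ALT}, starting from a manuscript of Liu~\cite{Liu}, gave the
positive answer in the following form. Trace-preserving conditional
expectations are denoted by $E$.

\begin{maintheorem}[{\cite[Theorem~B]{ALT}}]\label{main:internal}
Let $u_1,\dots,u_h\in U(\M)$ and $C=\{u_1,\dots,u_h\}'\cap\M$. If there is
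$\kappa\in(0,1)$ with
\begin{equation}\label{eq:gap}
 \frac1{4h}\sum_{j=1}^h\|[u_j,x]\|_2^2\ge\kappa\|x-E_C(x)\|_2^2
 \qquad(x\in\M),
\end{equation}
then $C$ is internal.
\end{maintheorem}

This theorem has since been applied to nonlocal games~\cite{GYZ} and to
the model theory of matrix algebras~\cite{ATmodel}; see also~\cite{WZ} for
related quantitative work. Our purpose is to give a simpler proof of it.

By a \emph{Markov operator} we mean a unital, trace-preserving, completely
positive map $\Phi$ on $M_d$ that is positive semidefinite on
$L^2(M_d,\tau)$. For a linear map $\Psi$, put
$\|\Psi\|_{\infty\to2}=\sup_{\|x\|\le1}\|\Psi(x)\|_2$.
Theorem~\ref{main:internal} follows by a diagonal argument from a
statement about a single matrix algebra.

\begin{maintheorem}\label{main:rounding}
There is an absolute constant $K$ with the following property. If $\Phi$
is a Markov operator on $M_d$, $\varepsilon>0$ and
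$\|\Phi^2-\Phi\|_{\infty\to2}\le\varepsilon$, then some unital
$*$-subalgebra $A\subset M_d$ satisfies
$\|\Phi-E_A\|_{\infty\to2}\le K\varepsilon^{1/184}$.
\end{maintheorem}

The exponent has not been optimized. A rounding result of this kind is
proved in~\cite[Theorem~5.2]{ALT} for maps that are bimodular over a
projection partition and almost scalar on its diagonal blocks. Almost
idempotent channels in the completely bounded norm were studied by
Kitaev~\cite{Kitaev}.

Most of the work in~\cite{ALT} goes into constructing such a partition.
Almost invariant projections are selected, orthogonalized and pruned until
they decompose a perturbed tuple into quantum expanders. A spectral
analysis of the rectangular blocks then yields an equivalence relation and
matrix units. The main point here is that no partition is needed. It is
enough to approximate $1$ by a \emph{positive linear combination} of
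almost invariant, almost minimal projections, which we call atoms. They
may overlap arbitrarily.

This shortens both halves of the argument. To find the atoms, we add up
small positive matrices of nearly minimal rank. One inequality,
Lemma~\ref{lem:energy}\ref{it:inverse}, controls the energy of the
resulting resolvent increments, and minimality makes most of them almost
multiples of projections. To find the algebra, we transport each atom to a
member of a maximal family of mutually disjoint atoms. The transports form
a row which is almost a coisometry, and $A$ is read off from a corner of
an explicit algebra on its domain. Thus the proof has no coarea formula,
orthogonalization, pruning or Cheeger inequality. Nor does it have to
establish uniqueness of intertwiners or transitivity of equivalence.

The expander decomposition \cite[Theorem~A]{ALT} becomes a consequence of
internality. We derive it at the end, with $\kappa^2/2^7$ in place of
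$\kappa^2/2^{28}$.

\begin{maincorollary}\label{main:expanders}
Assume~\eqref{eq:gap}. Each $u_j$ has unitary lifts $(u_{j,n}^+)$ and
$(u_{j,n}^-)$, and each $M_{d_n}$ has a partition of $1$ into projections
$e$ commuting with all $u_{j,n}^\pm$, such that
\[
 \frac1{8h}\sum_{j,\pm}\|[u_{j,n}^\pm,x]\|_2^2
 \ge\frac{\kappa^2}{2^7}\dist_2(x,\C e)^2\qquad(x\in eM_{d_n}e).
\]
\end{maincorollary}

Several ideas are borrowed. Choosing a smallest piece with small boundary
and then improving it is Kun's strategy~\cite{Kun}. Its use for matrices,
the telescoping of resolvents, and the choice of reference blocks come
from~\cite{ALT,Liu}; our Lemma~\ref{lem:energy}\ref{it:inverse} takes the
place of~\cite[Lemma~3.2]{ALT}. Other sources are named where they enter.
The proofs of Theorems~\ref{main:internal} and~\ref{main:rounding} assume
only textbook facts about matrices and tracial ultraproducts.

Section~\ref{sec:energy} contains the energy estimates.
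Section~\ref{sec:atoms} constructs the atoms, and
Section~\ref{sec:algebra} proves Theorem~\ref{main:rounding}.
Ultraproducts reappear only in Section~\ref{sec:main}.

\subsection*{AI assistance}
The argument and the text of this paper were produced by an AI system,
Claude, starting from~\cite{ALT}. They have not been refereed or formally
verified.

\section{Energy and improvement of positive matrices}\label{sec:energy}

\subsection{Notation and energy estimates}
We write $\tau=d^{-1}\Tr$, $\langle x,y\rangle=\tau(y^*x)$ and
$\|x\|_p=\tau(|x|^p)^{1/p}$. The operator norm is $\|x\|$, and $\dist_2$
is the distance in $\|\cdot\|_2$. The notation $a\lesssim b$, or $a=O(b)$,
always refers to an absolute constant.

Until the end of Section~\ref{sec:algebra}, fix $\Phi$ and $\varepsilon$
as in Theorem~\ref{main:rounding}, and define $\delta$ by
\[
 \varepsilon=\delta^{23}.
\]
Since $\|\Phi-E_A\|_{\infty\to2}\le2$ for every $A$, we may assume that
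$\delta$ is smaller than a suitable absolute constant.

Take a Kraus representation $\Phi(x)=\sum_ka_k^*xa_k$. Then
$\sum_ka_k^*a_k=\sum_ka_ka_k^*=1$, so the \emph{energy} of $x$ has the two
expressions
\begin{equation}\label{eq:energy}
 \E(x):=\langle x-\Phi(x),x\rangle=\tfrac12\sum_k\|[a_k,x]\|_2^2.
\end{equation}
We use the same notation for rectangular matrices with entries in $M_d$.
On these, $\Phi$ and $a_k$ act entrywise, and $\tau$ still means
$d^{-1}\Tr$. Thus $\E$ and $\|\cdot\|_2^2$ are sums over the entries. Note
that $\E^{1/2}$ is a seminorm and $\E(x^*)=\E(x)$. Since $0\le\Phi\le I$
on $L^2$,
\begin{equation}\label{eq:basic}
 \|x-\Phi(x)\|_2^2\le\E(x)\le\|x\|_2^2,\qquad
 \E(y)\le2\E(x)+2\|x-y\|_2^2.
\end{equation}

The first three parts of the next lemma are standard facts about Dirichlet
forms; compare~\cite{DL}. The last is an inequality of Caccioppoli type.

\begin{lemma}\label{lem:energy}
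The energy has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:product}
$\E(xy)^{1/2}\le\|x\|\,\E(y)^{1/2}+\E(x)^{1/2}\|y\|$.
\item\label{it:lip}
$\E(\phi(x))\le\E(x)$ if $x=x^*$ and $\phi$ is $1$-Lipschitz. For
arbitrary $x$, we have $\E(|x|)\le2\E(x)$.
\item\label{it:square}
$\|\Phi(x^2)-x^2\|_1\le4\|x\|_2\,\E(x)^{1/2}$ if $x=x^*$.
\item\label{it:inverse}
$\E(g)\le\E(Sg)+\tau\bigl((\Phi(S)-S)gg^*\bigr)$ for $g,S\in M_d$ with
$S\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{it:product} is the Leibniz rule applied to~\eqref{eq:energy}.

In an eigenbasis of $x=x^*$, the entries of $[a_k,\phi(x)]$ are
$(a_k)_{st}(\phi(\lambda_t)-\phi(\lambda_s))$. This proves the first claim
in~\ref{it:lip}. For the second, apply the first to
$\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, whose
absolute value is $|x^*|\oplus|x|$.

The matrix $\Phi(x^2)-x^2$ has trace zero, and it dominates
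$\Phi(x)^2-x^2$ by Schwarz's inequality. Its $1$-norm is therefore at most
$2\|\Phi(x)^2-x^2\|_1\le4\|x\|_2\|\Phi(x)-x\|_2$. This
gives~\ref{it:square}.

For~\ref{it:inverse}, use $S\ge1$ and expand the commutators:
\[
 2\E(g)\le\sum_k\tau\bigl([a_k,g]^*S[a_k,g]\bigr)
 =\tau\bigl((\Phi(S)-S)gg^*\bigr)
  +2\operatorname{Re}\langle(I-\Phi)(Sg),g\rangle.
\]
By Cauchy--Schwarz, the last term is at most $\E(Sg)+\E(g)$.
\end{proof}

\subsection{Lowering the energy with control of the rank}
Every contraction $x\in M_d$ satisfies
\begin{equation}\label{eq:smooth}
 \E(\Phi(x))=\langle(\Phi-\Phi^2)(x),\Phi(x)\rangle\le\varepsilon.
\end{equation}
We need a version of this bound that is useful for matrices of very small
rank. It is provided by the noncommutative little Grothendieck inequality
of Pisier and Haagerup~\cite{Pisier,Haagerup}. We include Haagerup's
argument, which is short in finite dimensions.

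\begin{lemma}\label{lem:density}
There is a positive $Z\in M_d$ with $\tau(Z)\le2\varepsilon$ such that
\[
 \E(\Phi(x))\le\tau\bigl(Z(xx^*+x^*x)\bigr)\qquad(x\in M_d).
\]
\end{lemma}

\begin{proof}
Put $q(x,y)=\langle(I-\Phi)\Phi(x),\Phi(y)\rangle$ and $q(x)=q(x,x)$. The
convex function $q$ attains its maximum over the contractions at a unitary
$v$. The functional $\varphi(y)=q(yv,v)$ has norm at most
$q(v)=\varphi(1)$ by Cauchy--Schwarz. Hence it is positive, say
$\varphi=\tau(Z_0\,\cdot)$ with $Z_0\ge0$, and $\tau(Z_0)\le\varepsilon$
by~\eqref{eq:smooth}.

For $b=b^*$, the function $s\mapsto q(e^{isb}v)$ is maximal at $0$, and
its $s^2$-coefficient is $q(bv)-\varphi(b^2)$. Thus
$q(bv)\le\varphi(b^2)$. Writing $xv^*=b+ic$ with $b,c$ self-adjoint, we
get
\[
 q(x)\le2\varphi(b^2+c^2)=\varphi(xx^*+vx^*xv^*).
\]
So $Z=Z_0+v^*Z_0v$ works.
\end{proof}

We fix this $Z$ from now on.

\begin{lemma}\label{lem:improve}
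Let $x\in M_d$ be positive and nonzero, with $\E(x)\le\|x\|_2^2/25$. Then
there is $y$ with $0\le y\le\Phi(x)$ and
\[
 \rank y<2\rank x,\qquad\|y-x\|_2\le\tfrac12\|x\|_2,\qquad
 \E(y)\le2\tau(Zx^2).
\]
\end{lemma}

\begin{proof}
Let $r=\rank x$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the
eigenvalues of $\Phi(x)$, continued by zeros. Put
$y=(\Phi(x)-\lambda_{2r})_+$. Its rank is less than $2r$, and the energy
bound follows from Lemmas~\ref{lem:energy}\ref{it:lip}
and~\ref{lem:density}. Moreover,
\[
 \|\Phi(x)-y\|_2^2
 \le\frac1d\Bigl(r\lambda_{2r}^2+\sum_{k>r}\lambda_k^2\Bigr)
 \le\frac2d\sum_{k>r}\lambda_k^2\le2\|\Phi(x)-x\|_2^2,
\]
because $d^{-1}\sum_{k>r}\lambda_k^2$ is the squared distance from
$\Phi(x)$ to the matrices of rank at most $r$. Hence
$\|y-x\|_2\le(1+\sqrt2)\E(x)^{1/2}\le\frac12\|x\|_2$.
\end{proof}

\section{Resolving the identity into atoms}\label{sec:atoms}

\subsection{Atoms}
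We measure minimality relative to a positive matrix $V$. In the
construction below, $V$ penalizes both $Z$ and the part of the space that
has already been covered.

\begin{definition}
For positive $V\in M_d$ and self-adjoint $x\in M_d$, put
$\E_V(x)=\E(x)+\tau(Vx^2)$. Let $r(V)$ be the least rank of a nonzero
$x\ge0$ with $\E_V(x)\le\|x\|_2^2/25$, and let $r(V)=\infty$ if no such
$x$ exists. An \emph{atom} is a pair $(e,V)$, where $e$ is a nonzero
projection and
\[
 V\ge Z,\qquad\E_V(e)\le\delta\tau(e),\qquad\rank e<2r(V).
\]
\end{definition}

Let $\phi\ge0$ be $1$-Lipschitz with $\phi(0)=0$. Then $\phi(x)^2\le x^2$
for $x=x^*$, so Lemma~\ref{lem:energy}\ref{it:lip} gives
$\E_V(\phi(x))\le\E_V(x)$. Consequently,
\begin{equation}\label{eq:lowrank}
 \rank\phi(x)<r(V)\quad\Longrightarrow\quad
 \|\phi(x)\|_2^2\le25\,\E_V(x).
\end{equation}
This forces a matrix of small energy and nearly minimal rank to be almost
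a multiple of a projection. The test functions in the next proof are those
used for graphs in~\cite{KLLOT}.

\begin{lemma}\label{lem:flat}
Let $V\ge Z$, and let $b\ge0$ be nonzero with $\rank b<2r(V)$ and
$\E_V(b)\le\delta^2\|b\|_2^2$. Then there are an atom $(e,V)$ and $t>0$
such that $\|b^2-t^2e\|_1\lesssim\delta\|b\|_2^2$.
\end{lemma}

\begin{proof}
By definition, $r=r(V)\le\rank b$. Let $t>0$ be the $r$th largest
eigenvalue of $b$, and put
\[
 e=1_{[t/2,\infty)}(b),\qquad\phi_1(s)=(s-t)_+,\qquad
 \phi_2(s)=(\min\{s,t-s\})_+.
\]
Fewer than $r$ eigenvalues of $b$ exceed $t$, and fewer than $r$ lie in
$(0,t)$. So~\eqref{eq:lowrank} gives
\[
 \|b-te\|_2^2=\|\phi_1(b)\|_2^2+\|\phi_2(b)\|_2^2\le50\delta^2\|b\|_2^2.
\]
The bound on $b^2-t^2e=(b-te)(b+te)$ follows, and so does
$\|b\|_2^2\le2t^2\tau(e)$. By~\eqref{eq:basic} and $t^2e\le4b^2$, we have
$t^2\E_V(e)\lesssim\delta^2\|b\|_2^2$. Thus
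$\E_V(e)\lesssim\delta^2\tau(e)$, and $(e,V)$ is an atom since $\delta$ is
small.
\end{proof}

\subsection{The greedy construction}

\begin{proposition}\label{prop:atoms}
There are finitely many atoms $(e_i,V_i)$ and numbers $t_i>0$ such that
\[
 \Bigl\|1-\sum_it_i^2e_i\Bigr\|_1\lesssim\delta.
\]
\end{proposition}

\begin{proof}
Start with $S_0=1+\delta^{-20}Z$, so that $\tau(S_0-1)\le2\delta^3$. Given
$S_{i-1}$, put $V_i=\delta^4S_{i-1}$, and stop if $r(V_i)=\infty$.
Otherwise take $x_i\ge0$ of rank $r(V_i)$ with
$\E_{V_i}(x_i)\le\|x_i\|_2^2/25$, scaled so that $\|x_i\|=\delta$. Let
$y_i$ be its improvement from Lemma~\ref{lem:improve}, and set
\[
 S_i=S_{i-1}+y_i^2,\qquad g_i=S_{i-1}^{-1}y_i,\qquad
 k_i=y_iS_{i-1}^{-1}y_i.
\]
Since $0\le y_i\le\Phi(x_i)$, $S_{i-1}\ge1$ and $V_i\ge\delta^{-16}Z$, we
have
\begin{equation}\label{eq:step}
 0\le k_i\le\delta^2,\qquad\|y_i\|_2\le\|x_i\|_2,\qquad
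 \E(y_i)\le\delta^{16}\|x_i\|_2^2.
\end{equation}
We will show that $\sum_ig_ig_i^*$ is close to $1$ and that
Lemma~\ref{lem:flat} applies to most of the $|g_i^*|$.

\smallskip\noindent\textbf{Step 1: termination.}
From $\|y_i-x_i\|_2\le\frac12\|x_i\|_2$ and Cauchy--Schwarz we obtain
\[
 \tfrac14\|x_i\|_2^4\le\tau(x_iy_i)^2\le\tau(S_{i-1}x_i^2)\,\tau(k_i)
 \le\tfrac1{25}\delta^{-4}\|x_i\|_2^2\,\tau(k_i).
\]
Hence $\|x_i\|_2^2\le\delta^{-4}\tau(k_i)$. Suppose that $m$ steps have
been made, and put $L=\sum_{i\le m}\tau(k_i)$. We bound $L$ by the
determinant argument familiar from linear regression and bandit problems;
see~\cite{APS}. Since $\det S_i=\det S_{i-1}\det(1+k_i)$, concavity of the
logarithm gives
\[
 \tfrac12L\le\sum_{i\le m}\tau(\log(1+k_i))\le\tau(\log S_m)
 \le\log\tau(S_m)\le\log(2+\delta^{-4}L).
\]
If $L>\delta^{-1}$, this implies $L/2\le\log(2+L^5)$, which is impossible
for small $\delta$. Therefore
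\begin{equation}\label{eq:mass}
 \sum_i\tau(k_i)\le\delta^{-1},\qquad\sum_i\|x_i\|_2^2\le\delta^{-5}.
\end{equation}
As $\|x_i\|_2^2\ge\delta^2/d$, the process stops. From now on $m$ is the
total number of steps, so $r(V_{m+1})=\infty$.

\smallskip\noindent\textbf{Step 2: the energy of the increments.}
The resolvent identity reads
$S_{i-1}^{-1}-S_i^{-1}=g_i(1+k_i)^{-1}g_i^*$. Summing it, we see that
$G=\sum_ig_ig_i^*$ satisfies
\begin{equation}\label{eq:telescope}
 S_0^{-1}-S_m^{-1}\le G\le(1+\delta^2)(S_0^{-1}-S_m^{-1})\le2.
\end{equation}
The key observation is that a single positive matrix,
\[
 R=\Phi(S_0-1)+\sum_{j=1}^m|\Phi(y_j^2)-y_j^2|,
\]
dominates $\Phi(S_i)-S_i$ for all $0\le i\le m$. By
Lemma~\ref{lem:energy}\ref{it:square}, \eqref{eq:step}
and~\eqref{eq:mass}, its trace is at most
$2\delta^3+4\delta^8\delta^{-5}=6\delta^3$. Apply
Lemma~\ref{lem:energy}\ref{it:inverse} to $g_i$ and $S_{i-1}$, and sum
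over $i$:
\[
 \sum_i\E(g_i)\le\sum_i\E(y_i)+\tau(RG)\lesssim\delta^3.
\]
Also $\sum_i\tau(V_ig_ig_i^*)=\delta^4\sum_i\tau(k_i)\le\delta^3$. By
Lemma~\ref{lem:energy}\ref{it:lip}, the matrices $b_i=|g_i^*|$ therefore
satisfy
\begin{equation}\label{eq:increments}
 \sum_ib_i^2=G,\qquad\sum_i\E_{V_i}(b_i)\lesssim\delta^3,\qquad
 0<\rank b_i=\rank y_i<2r(V_i).
\end{equation}

\smallskip\noindent\textbf{Step 3: covering.}
Test the stopping condition on $S_m^{-1}$. Since $\E(1)=0$,
Lemma~\ref{lem:energy}\ref{it:inverse} gives
\[
 \tfrac1{25}\|S_m^{-1}\|_2^2\le\E_{V_{m+1}}(S_m^{-1})
 \le\tau(RS_m^{-2})+\delta^4\tau(S_m^{-1})\lesssim\delta^3.
\]
Together with~\eqref{eq:telescope} and $1-S_0^{-1}\le S_0-1$, this yields
\[
 \|1-G\|_1\le\delta^2+\tau(1-S_0^{-1})+\tau(S_m^{-1})\lesssim\delta.
\]
Discard the indices with $\E_{V_i}(b_i)>\delta^2\|b_i\|_2^2$.
By~\eqref{eq:increments}, they contribute $O(\delta)$ to $\tau(G)$. For
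every other index, replace $b_i^2$ by the matrix $t_i^2e_i$ of
Lemma~\ref{lem:flat}. The total error in $1$-norm is
$O(\delta)\tau(G)=O(\delta)$.
\end{proof}

\section{Schur's lemma and reconstruction}\label{sec:algebra}

\subsection{Schur's lemma for atoms}
Renumber the atoms of Proposition~\ref{prop:atoms} as $(e_i,V_i)$,
$1\le i\le m$. For $x\in e_iM_de_j$, put
\[
 Q_{ij}(x)=\E(x)+\tau(V_ixx^*)+\tau(V_jx^*x)+\delta\|x\|_2^2,
\]
so that $Q_{ji}(x^*)=Q_{ij}(x)$. We think of $x$ as an intertwiner when
$Q_{ij}(x)$ is small compared with $\|x\|_2^2$. The next two lemmas say
that atoms then behave like irreducible representations.

\begin{lemma}\label{lem:scalar}
Every $x\in e_iM_de_i$ satisfies $\dist_2(x,\C e_i)^2\le200\,Q_{ii}(x)$.
\end{lemma}

\begin{proof}
Both sides are additive over the real and imaginary parts of $x$, so let
$x=x^*$. Let $\mu$ be a median of its eigenvalues on the range of $e_i$.
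Then $\mu^2\tau(e_i)\le2\|x\|_2^2$, and both $(x-\mu e_i)_\pm$ have rank
at most $\frac12\rank e_i<r(V_i)$. By~\eqref{eq:lowrank},
\[
 \|x-\mu e_i\|_2^2\le50\,\E_{V_i}(x-\mu e_i)
 \le100\bigl(\E_{V_i}(x)+\mu^2\delta\tau(e_i)\bigr)\le200\,Q_{ii}(x).
 \qedhere
\]
\end{proof}

For a partial isometry $w\in e_iM_de_j$, put
$\Delta(w)=\E(w)+\tau(e_i-ww^*)+\tau(e_j-w^*w)$.

\begin{lemma}\label{lem:schur}
There is an absolute constant $\beta>0$ such that, for all $i,j$, at least
one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:disjoint}
$Q_{ij}(x)\ge\beta\|x\|_2^2$ for all $x\in e_iM_de_j$.
\item\label{it:equivalent}
Some nonzero partial isometry $w\in e_iM_de_j$ satisfies
$\Delta(w)\lesssim\delta\|w\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne x\in e_iM_de_j$ have polar decomposition $x=w|x|$. We claim
that, for $\rho$ below an absolute constant,
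\begin{equation}\label{eq:polar}
 Q_{ij}(x)\le\rho\|x\|_2^2\quad\Longrightarrow\quad
 \Delta(w)\lesssim\rho\|w\|_2^2.
\end{equation}
Indeed, $Q_{jj}(|x|)\le2Q_{ij}(x)$, so Lemma~\ref{lem:scalar} gives
$t\ge0$ with
\[
 \|x-tw\|_2^2+t^2\tau(e_j-w^*w)=\bigl\||x|-te_j\bigr\|_2^2
 \lesssim\rho\|x\|_2^2.
\]
For small $\rho$ this forces $\|x\|_2\le2t\|w\|_2$.
Using~\eqref{eq:basic} and dividing by $t^2$, we get
$\E(w)+\tau(e_j-w^*w)\lesssim\rho\|w\|_2^2$. The same argument for $x^*$
bounds $\tau(e_i-ww^*)$ and proves the claim.

Choose $\beta$ so small that~\eqref{eq:polar} with $\rho=\beta$ gives
$\Delta(w)\le\frac14\|w\|_2^2$. If~\ref{it:disjoint} fails, there is thus
a nonzero partial isometry $v\in e_iM_de_j$ with
$\Delta(v)\le\frac14\|v\|_2^2$. Consider the contraction
$x=e_i\Phi(v)e_j$. We have $\|x-v\|_2\le\E(v)^{1/2}\le\frac12\|v\|_2$, so
\[
 \tau(e_i)+\tau(e_j)\le3\|v\|_2^2\le12\|x\|_2^2.
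\]
Since $V_i,V_j\ge Z$, Lemma~\ref{lem:density} gives
$\E(\Phi(v))\le\tau(V_ie_i)+\tau(V_je_j)$. Now
Lemma~\ref{lem:energy}\ref{it:product}, together with $xx^*\le e_i$ and
$x^*x\le e_j$, yields
\[
 Q_{ij}(x)\lesssim\E_{V_i}(e_i)+\E_{V_j}(e_j)+\delta\|x\|_2^2
 \lesssim\delta\|x\|_2^2.
\]
A second application of~\eqref{eq:polar} proves~\ref{it:equivalent}.
\end{proof}

\subsection{Reconstruction}

\begin{proof}[Proof of Theorem~\ref{main:rounding}]
Call distinct indices $i,j$ \emph{disjoint} if they satisfy
Lemma~\ref{lem:schur}\ref{it:disjoint}, and let $J$ be a maximal set of
pairwise disjoint indices. For $i\in J$, put $o(i)=i$ and $w_i=e_i$. For
$i\notin J$, choose $o(i)\in J$ not disjoint from $i$, and take
$w_i\in e_iM_de_{o(i)}$ from Lemma~\ref{lem:schur}\ref{it:equivalent}. In
both cases $\Delta(w_i)\lesssim\delta\tau(e_i)$, and hence
$\tau(e_{o(i)})\le2\tau(e_i)$. Since $\sum_it_i^2\tau(e_i)\le2$, we obtain
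\begin{equation}\label{eq:transports}
 \sum_it_i^2\Delta(w_i)\lesssim\delta,\qquad
 \sum_it_i^2\tau(V_{o(i)}e_{o(i)})\lesssim\delta.
\end{equation}
Our model for $A$ is the algebra
\[
 B=\bigl\{(\lambda_{ij}e_{o(i)})_{i,j}:
   \lambda_{ij}\in\C,\ \lambda_{ij}=0\text{ if }o(i)\ne o(j)\bigr\}
  =\bigoplus_{j\in J}M_{n_j}\otimes e_j\subset M_m(M_d),
\]
where $n_j=|o^{-1}(j)|$. Its unit is $1_B=\diag(e_{o(i)})$, and $E_B$ is
defined on the corresponding corner.

\smallskip\noindent\textbf{Step 1: comparison with the model.}
Consider the row $F_0=(t_1w_1,\dots,t_mw_m)$. By
Proposition~\ref{prop:atoms} and~\eqref{eq:transports}, both $\E(F_0)$ and
$\|1-F_0F_0^*\|_1$ are $O(\delta)$. Let $F$ be the contraction obtained
from $F_0$ by replacing each singular value $s>1$ by $1$. As
$(s-1)^2\le s^2-1$ for such $s$, we have $\|F-F_0\|_2^2\lesssim\delta$.
Thus
\begin{equation}\label{eq:row}
 F=F1_B,\qquad F^*F\le F_0^*F_0,\qquad\E(F)\lesssim\delta,\qquad
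 \tau(1-FF^*)\lesssim\delta.
\end{equation}
We claim that all contractions $b\in B$ and $x\in M_d$ satisfy
\begin{equation}\label{eq:model}
 \E(FbF^*)\lesssim\delta,\qquad
 \|F^*xF-E_B(F^*xF)\|_2^2\lesssim\E(x)+\delta.
\end{equation}
If $b=(\lambda_{ij}e_{o(i)})$, then $FbF^*=F\Lambda F^*$, where
$\Lambda=(\lambda_{ij}1)$ is a contraction of energy zero. The first bound
follows from Lemma~\ref{lem:energy}\ref{it:product}.

For the second, put $X=F^*xF$ and $V=\diag(V_{o(i)})$. The entry $X_{ij}$
lies in $e_{o(i)}M_de_{o(j)}$. Use Lemma~\ref{lem:scalar} when
$o(i)=o(j)$, and disjointness otherwise:
\[
 \dist_2(X,B)^2\lesssim\sum_{i,j}Q_{o(i)o(j)}(X_{ij})
 =\E(X)+\tau\bigl(V(XX^*+X^*X)\bigr)+\delta\|X\|_2^2.
\]
Here $\E(X)\lesssim\E(x)+\delta$ by
Lemma~\ref{lem:energy}\ref{it:product}, and $\|X\|_2\le1$. Both $XX^*$ and
$X^*X$ are dominated by $F^*F$. Hence the middle term is at most
$2\tau(VF_0^*F_0)$, which is $O(\delta)$ by~\eqref{eq:transports}. This
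proves~\eqref{eq:model}.

\smallskip\noindent\textbf{Step 2: placing a corner of the model in $M_d$.}
Let $c=E_B(F^*F)$, a positive contraction. By~\eqref{eq:row},
and~\eqref{eq:model} with $x=1$,
\[
 1-O(\delta)\le\|F^*F\|_2^2-\|F^*F-c\|_2^2=\tau(c^2)\le\tau(c)\le1.
\]
So the projection $p=1_{[1/2,1]}(c)\in B$ has
$\|c-p\|_1\le2\tau(c-c^2)\lesssim\delta$. It follows that
\[
 \tau(p)\le1+O(\delta),\qquad\|Fp\|_2^2=\tau(cp)\ge1-O(\delta).
\]
The rank of $p$ may slightly exceed $d$, so we trim it as
in~\cite[Lemma~2.3]{Thom}. Start with $q=p$, written as
$\bigoplus_jq_j'\otimes q_j''$ with projections $q_j'\in M_{n_j}$ and
$q_j''\le e_j$. While $\rank q>d$, pick a nonzero summand and remove a
rank-one projection from a tensor factor of largest rank. Each removal
lowers $\rank q$ by the rank of the other factor, which is at most
$\sqrt{2d}$. If any removal is needed, then
$1\le\rank p-d\lesssim\delta d$, and so $\sqrt{2d}\lesssim\delta^{1/2}d$.
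In all cases we end with
\[
 \rank q\le d,\qquad\tau(p-q)\lesssim\delta^{1/2},\qquad
 1-\|Fq\|_2^2\lesssim\delta^{1/2}.
\]
By the form of $q$, the space $qBq$ is a $*$-algebra with unit $q$, and
its contractions are compressions of contractions in $B$.

Since $\rank q\le d$, we can write $Fq=U|Fq|$ for a row $U$ with $U^*U=q$.
Then $\tau(U^*F)=\tau(|Fq|)\ge\|Fq\|_2^2$, whence
\begin{equation}\label{eq:isometry}
 \|F-U\|_2^2\le2-2\|Fq\|_2^2\lesssim\delta^{1/2},\qquad
 \tau(1-UU^*)\le1-\|Fq\|_2^2\lesssim\delta^{1/2}.
\end{equation}
Define the unital $*$-subalgebra
\[
 A=UBU^*+\C(1-UU^*)\subset M_d.
\]

\smallskip\noindent\textbf{Step 3: comparison with $\Phi$.}
By~\eqref{eq:isometry}, each contraction $a\in A$ is within
$O(\delta^{1/4})$ in $2$-norm of $FbF^*$ for some contraction $b\in B$.
So~\eqref{eq:model} and~\eqref{eq:basic} give
\begin{equation}\label{eq:fixed}
 \|a-\Phi(a)\|_2\lesssim\delta^{1/4}\|a\|\qquad(a\in A).
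\end{equation}
Now let $x\in M_d$ be a contraction, and put $y=\Phi(x)$ and
$b=E_B(F^*yF)$. Recall that $\E(y)\le\varepsilon$. By~\eqref{eq:row},
\eqref{eq:model} and~\eqref{eq:isometry}, respectively, consecutive terms
of
\[
 y,\qquad FF^*yFF^*,\qquad FbF^*,\qquad UbU^*
\]
differ by $O(\delta^{1/4})$ in $2$-norm. Hence
$\|y-E_A(y)\|_2\lesssim\delta^{1/4}$. Finally, $a=E_A(x-y)$ has norm at
most $2$, and~\eqref{eq:fixed} gives
\[
 \|a\|_2^2=\langle x-\Phi(x),a\rangle=\langle x,a-\Phi(a)\rangle
 \lesssim\delta^{1/4}.
\]
Thus $\Phi(x)-E_A(x)=y-E_A(y)-a$ has $2$-norm
$O(\delta^{1/8})=O(\varepsilon^{1/184})$.
\end{proof}

\section{Deducing the main results}\label{sec:main}

\subsection{Internality}
The choice of exponents below is the diagonal argument
of~\cite[Proposition~2.2]{ALT}.

\begin{proof}[Proof of Theorem~\ref{main:internal}]
Lift each $u_j$ to unitaries $u_{j,n}\in M_{d_n}$. The maps
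\begin{equation}\label{eq:lazy}
 T_n(x)=\frac12x+\frac1{4h}\sum_{j=1}^h
 \bigl(u_{j,n}xu_{j,n}^*+u_{j,n}^*xu_{j,n}\bigr)
\end{equation}
and their powers are Markov operators. The induced map $T$ fixes $C$ and
satisfies $0\le T\le I$ on $L^2(\M)$. The left side of~\eqref{eq:gap}
equals $\langle x-T(x),x\rangle$. Hence, for $1\le k\le\ell$, both
$T^k-E_C$ and $T^\ell-T^k$ have norm at most $(1-\kappa)^k$ on $L^2(\M)$.

If $\Psi_n$ is a difference of two Markov operators and $\Psi$ is the
induced map on $\M$, then
\begin{equation}\label{eq:transfer}
 \lim_\omega\|\Psi_n\|_{\infty\to2}=\|\Psi\|_{\infty\to2}.
\end{equation}
One inequality follows by lifting contractions, and the other by choosing
a norming contraction for each $n$. Let $\ell_n$ be the largest $\ell\le n$
such that
\[
 \|T_n^\ell-T_n^k\|_{\infty\to2}\le2(1-\kappa)^k\qquad(1\le k\le\ell).
\]
The value $\ell=1$ always qualifies. By~\eqref{eq:transfer}, each fixed
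$\ell$ qualifies for $\omega$-almost all $n$, so $\ell_n\to_\omega\infty$.
The map induced by $\Phi_n=T_n^{\ell_n}$ is therefore within
$3(1-\kappa)^k$ of $E_C$ for every $k$, and so it equals $E_C$.

Now~\eqref{eq:transfer} gives
$\|\Phi_n^2-\Phi_n\|_{\infty\to2}\to_\omega0$. Theorem~\ref{main:rounding}
provides unital $*$-subalgebras $A_n\subset M_{d_n}$ with
$\|\Phi_n-E_{A_n}\|_{\infty\to2}\to_\omega0$. Thus the maps $E_{A_n}$ also
induce $E_C$. The map they induce has range $[A_n]_\omega$, so
$C=[A_n]_\omega$.
\end{proof}

The image of a finite generating set of a Kazhdan group
satisfies~\eqref{eq:gap}. As in~\cite{ALT}, the hypothesis
of~\cite[Theorem~1.3]{Thom} is therefore fulfilled. That theorem shows,
for example, that $G*_HG$ is not hyperlinear for
$H=\mathrm{EL}_3(\mathbb F_2[x_1,x_2,x_3])$ and
$G=\mathrm{EL}_3(\mathbb F_2[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}])
\rtimes\mathrm{SL}_3(\mathbb Z)$.

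\subsection{The expander decomposition}
Nothing above depends on this subsection. Its pruning and doubling steps
are adapted from~\cite[Lemma~4.2]{ALT}. We use the classical Cheeger
inequality~\cite{SJ}: if a symmetric stochastic matrix $\pi$ satisfies
$\sum_{s\in X,\,t\notin X}\pi_{st}\ge\gamma|X|$ for every set $X$
containing at most half of the indices, then $I-\pi\ge\gamma^2/2$ on the
vectors of mean zero.

\begin{proof}[Proof of Corollary~\ref{main:expanders}]
Write $C=[A_n]_\omega$, fix unitary lifts $u_{j,n}$, and split $1$ into
minimal projections $P_i$ of $A_n$. We omit $n$ from the notation for
projections. The unitaries $\sum_i\pm P_i$ belong to $A_n$, so they
asymptotically commute with $u_{j,n}$, uniformly in the signs. Averaging
over the signs shows that $\sum_iP_iu_{j,n}P_i$ is also a lift of $u_j$.

For projections $q\le e$, put
$\D_e(q)=(4h)^{-1}\sum_j\|[eu_{j,n}e,q]\|_2^2$. Let
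\[
 \xi_i=\max_{q\le P_i}\Bigl(\kappa\tau(q)
 \Bigl(1-\frac{\tau(q)}{\tau(P_i)}\Bigr)-\D_{P_i}(q)\Bigr)\ge0.
\]
By minimality of $P_i$, we have $E_{A_n}(q)=\tau(q)P_i/\tau(P_i)$ for
$q\le P_i$. Applying~\eqref{eq:gap} to the sum of the maximizing
projections therefore gives $\sum_i\xi_i\to_\omega0$.

Choose a projection $f_i\le P_i$ of largest rank subject to
\[
 \tau(f_i)\le\tfrac34\tau(P_i),\qquad
 \D_{P_i}(f_i)\le\tfrac\kappa8\tau(f_i).
\]
Then $\tau(f_i)\le8\xi_i/\kappa$. Keep the block $e_i=P_i-f_i$ whenever
$\tau(f_i)\le\frac12\tau(P_i)$. The complement of the kept blocks has
trace at most $2\sum_i\tau(f_i)\to_\omega0$. Let $q\le e_i$ be a nonzero
projection in a kept block, with $\tau(q)\le\frac12\tau(e_i)$. Then
$\tau(f_i+q)\le\frac34\tau(P_i)$, so maximality and a comparison of
off-diagonal blocks give
\[
 \tfrac\kappa8\tau(f_i+q)<\D_{P_i}(f_i+q)\le\D_{P_i}(f_i)+\D_{e_i}(q).
\]
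Hence $\D_{e_i}(q)\ge\frac\kappa8\tau(q)$.

Write each contraction $e_iu_{j,n}e_i$ as the mean of two unitaries in
$e_iM_{d_n}e_i$. Let $u_{j,n}^\pm$ be their direct sums, extended by $1$
on the complement. Split that complement into rank-one blocks, on which
the asserted inequality is trivial. The mean of $u_{j,n}^+$ and
$u_{j,n}^-$ lifts $u_j$. Since $u_j$ is an extreme point of the unit ball,
both sequences lift $u_j$.

Let $T'$ be the operator~\eqref{eq:lazy} for the $2h$ unitaries
$u_{j,n}^\pm$. Its energy is the left side of the asserted inequality, and
by convexity it dominates $\D_{e_i}$ on projections under $e_i$. Given a
self-adjoint $x\in e_iM_{d_n}e_i$, split $e_i$ into rank-one
eigenprojections $p_s$ of $x$. The matrix $\pi_{st}=\Tr(p_sT'(p_t))$ is
symmetric and stochastic, and it satisfies Cheeger's hypothesis with
$\gamma=\kappa/8$. Applying the conclusion to the centered vector of
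eigenvalues of $x$ proves the assertion for $x$. The general case follows
by taking real and imaginary parts.
\end{proof}

\end{document}
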